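\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Witten's $3$-spin class and Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lorentzian conjecture of \cite{LWX} for $r$-spin intersection
numbers in all genera when $r=3$, and for every odd prime $r$ when
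sufficiently many labels are equal to $1$.
\end{abstract}
\maketitle

The aim of this paper is to show that the descendant integrals of Witten's
$3$-spin class satisfy the same inequalities as intersection numbers of nef
divisors on an irreducible variety.

For a list of \emph{labels} $\ba=(a_1,\ldots,a_n)$ with $0\le a_i\le r-2$, set
$$c=\frac{(r-2)(g-1)+\sum a_i}{r},\qquad d=3g-3+n-c.$$
Witten's class $W_{g,n}(\ba)\in H^{2c}(\M_{g,n},\Q)$ was introduced in
\cite{W} and constructed algebraically in \cite{PV}. It satisfies the axioms
of \cite{JKV} by \cite{P}, so it is a cohomological field theory. We normalize
it as in \cite{PPZ}; it is zero if $c$ is not an integer. Liu, Wei and Xu
\cite[Conjecture 1.1]{LWX} conjectured that
$$F(x_1,\ldots,x_n)=\frac1{d!}\int_{\M_{g,n}}W_{g,n}(\ba)\,
(x_1\psi_1+\ldots+x_n\psi_n)^d$$
is always \emph{Lorentzian} in the sense of Br\"and\'en and Huh \cite{BH}.
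This means that $F$ has nonnegative coefficients and M-convex support, and
that the Hessian of each partial derivative of order $d-2$ has at most one
positive eigenvalue. (We count the zero polynomial as Lorentzian.) The
conjecture implies that $r$-spin intersection numbers are log-concave in the
descendant degrees. For two markings with equal labels, it also implies the
balancing conjecture of Liu, Xu and Vakil \cite[Conjecture 1.2]{LWX}.

We prove the Lorentzian conjecture for $r=3$ and all $g$, $n$ and $\ba$. For
any other odd prime $r$ we prove it, again in every genus, provided that
$$\#\{i:a_i=1\}\ \ge\ \#\{i:a_i\ge2\}+2g+3.$$
In both cases we also allow $\kappa$-classes (Theorem \ref{mainthm}). This
falls short of the full conjecture: we prove nothing for composite $r$, or
for the remaining lists when $r\ge5$. Nor do we prove the balancing conjecture
for unequal labels.

The only value of $r$ for which the Lorentzian conjecture was known for all
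$g$ and $n$ is $r=2$. There Witten's class equals $1$, and the result is due
to Hashemi \cite{Ha}; the Khovanskii--Teissier inequalities were applied to
$\psi$-classes by Schmitt \cite{S}. For $r>2$, the paper \cite{LWX} treats
the cases $c\le1$; $g\le1$ with $r\le5$; several further families with
$g\le1$; and sufficiently large $g$ for fixed $r$ and $n$. It also checks the
range $g\le4$, $n\le6$, $r\le10$ by computer.

The difficulty is that Witten's class is virtual, so the Hodge index theorem
does not apply to it directly. We get around this by passing to characteristic
$p=r$, where a positive multiple of the class is represented by the moduli
stack of Tango curves. These curves go back to Tango \cite{T} and Raynaud
\cite{R}. Their compactified moduli stack was constructed by Wakabayashi
\cite{Wa}, and their interpretation as affine structures is discussed by Hoshi
\cite{Ho}. Our main point is that this stack is \emph{irreducible} in the cases
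listed above. The reason is that exactness of a differential is a linear
condition, so that its simple zeros move in a linear system.

Section \ref{localsec} contains the local theory of Tango structures. In
section \ref{cyclesec} we describe their moduli stack and compute its class.
Irreducibility is proved in section \ref{irrsec}, and the inequalities are
derived in section \ref{lorsec}.

\section{Some local computations in characteristic $p$}\label{localsec}

Let $p$ be an odd prime. In the first three sections we work over
$k=\overline{\F}_p$ and take $r=p$.

Let $C\to S$ be a stable curve with markings $q_1,\ldots,q_n$, and let $T$ be
the dual of $\omega_{C/S}(\sum q_i)$. Sections of $T$ are $\OO_S$-linear
derivations of $\OO_C$. The complement $C^\circ$ of the nodes and markings is
schematically dense, so identities between sections of vector bundles can be
checked on $C^\circ$.

By a \emph{chart} at a point of $C$ we mean an \'etale neighborhood with the
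following data: at a point of $C^\circ$, an invertible \'etale coordinate $z$;
at a marking, an \'etale coordinate $z$ vanishing on the marking; at a node,
an \'etale map $(z,w)$ to the curve $zw=t$, where $t\in\OO_S$. In a chart, $T$
is generated by the derivation $D$ with $Dz=z$ (and $Dw=-w$). We have $D^p=D$.
In particular, $T$ is closed under $p$-th powers.

By a connection we always mean a connection $\nabla$ on $T$ with logarithmic
poles at the nodes and markings, so that $\nabla_v$ is defined for $v\in T$. Set
$$\tau(v)=\nabla_v^{p-1}(v)-v^p.$$
We call $\nabla$ a \emph{Tango structure} if $\tau=0$. By the next lemma, it
suffices to check this on a local generator of $T$.

\begin{lem}\label{linearlem}
One has $\tau(fv)=f^p\tau(v)$ for $f\in\OO_C$.
\end{lem}

\begin{proof}
The formula $\widetilde\nabla_v(v',f)=(\nabla_vv'+fv,\,v(f))$ defines a
connection on $T\oplus\OO_C$. Its $p$-curvature
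$\widetilde\nabla_v^p-\widetilde\nabla_{v^p}$ sends $(0,1)$ to $(\tau(v),0)$.
On $C^\circ$ the $p$-curvature is $p$-linear in $v$ by \cite[\S5]{Ka}.
\end{proof}

In a chart, write $\nabla_DD=uD$. Then $\nabla$ is a Tango structure if and
only if
\begin{equation}\label{tangoeq}
(D+u)^{p-1}(1)=1.
\end{equation}
At a marking $D$ takes values in the ideal $(z)$, and at a node it takes
values in $(z,w)$. Modulo this ideal, \eqref{tangoeq} reads $u^{p-1}=1$. Thus
the residue $u|_{q_i}$ of a Tango structure, which does not depend on the
chart, is a locally constant function with values in $\F_p^*$. We write it as
$a_i+1$ with $0\le a_i\le p-2$, and call $a_i$ the \emph{label} of $q_i$.

Suppose that $X$ is a local coordinate on $C^\circ$ and that the form $f\,dX$,
with $f$ invertible, is horizontal for the dual connection. Then
$\nabla_{\partial_X}\partial_X=(f'/f)\partial_X$, and hence
\begin{equation}\label{exacteq}
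\tau(\partial_X)=f^{-1}f^{(p-1)}\partial_X.
\end{equation}
So on a smooth curve over $k$, a connection with a nonzero horizontal rational
form is a Tango structure if and only if this form is exact.

\begin{lem}\label{normallem}
Let $S$ be the spectrum of an Artin local ring with residue field $k$, and let
$\nabla$ be a Tango structure. Given a chart at a closed point, one can shrink
it, multiply $z$ by a unit and divide $w$ by the same unit, so that $u$ becomes
a constant $m\in\F_p^*$.
\end{lem}

\begin{proof}
We use repeatedly that an operator equal to its $p$-th power is
diagonalizable, with eigenvalues in $\F_p$. Set $P=D+u$. The operator $P^p-P$
is a $p$-curvature, so it is $\OO_C$-linear. It kills $1$ by \eqref{tangoeq}.
Hence $P^p=P$.

First we find a unit $h$ and $m\in\F_p^*$ with $Ph=m$. At a marking or a node,
let $m$ be the value of $u$ at the point and set $h=mP^{p-2}(1)$. Then $h$ takes
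the value $1$ at the point. At a point of $C^\circ$, some eigencomponent $f$
of $1$ is a unit. If $Pf=jf$, then $z^{-j}f$ is a unit killed by $P$. So we
can take $m=1$, and let $h$ be $P^{p-2}(1)$ or $P^{p-2}(1)+z^{-j}f$.

The generator $D'=hD$ satisfies $\nabla_{D'}D'=mD'$, so the equation
$\tau(D')=0$ gives $(D')^p=D'$. It remains to find a chart whose derivation
is $D'$.

At a point of $C^\circ$ the function $D'z$ is a unit. So some
$D'$-eigencomponent of $z$ with nonzero eigenvalue is a unit. A suitable power
of it has eigenvalue $1$, and this is the new coordinate.

At a marking or a node set $Q=D'+h-1$. Then
$$zQ(f)=(D'-1)(zf),\qquad Q(wf)=w(D'-1)(f).$$
Thus $Q$ is locally conjugate to $D'-1$ on $C^\circ$, and so $Q^p=Q$. The
image of $Q$ lies in the maximal ideal of the point. Therefore
$\gamma=1-Q^{p-1}(1)$ is a unit killed by $Q$. It follows that
$D'(\gamma z)=\gamma z$ and $D'(\gamma^{-1}w)=-\gamma^{-1}w$.
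\end{proof}

We call such a chart \emph{standard}. On a smooth curve over $k$, standard
charts exist Zariski locally, and in them the form $d(z^m)$ is horizontal. Two
nonzero horizontal rational forms differ by a $p$-th power. Hence a Tango
structure with labels $\ba$ on such a curve is the same as an exact rational
form $\eta$, taken up to multiplication by $p$-th powers, such that
\begin{equation}\label{diveq}
\dv\eta=\sum a_iq_i+pE
\end{equation}
for some divisor $E$.

Now let $C$ be any stable curve over $k$ with a Tango structure $\nabla$. Let
$\cN\subset T^\vee$ be the sheaf of forms $\phi$ such that
$\nabla+\epsilon\phi$ is a Tango structure over $k[\epsilon]/(\epsilon^2)$. The
Lie derivative of $\nabla$ is a map $\Lambda:T\to\cN$, and we denote its kernel
by $\cA$. The equations defining $\cA$ and $\cN$ are linear over $\OO_C^p$, so
both are coherent sheaves when $\OO_C$ acts through the Frobenius map.

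\begin{lem}\label{deflem}
The map $\Lambda$ is surjective. In a standard chart $\cA=(\OO_0+\OO_{-m})D$,
where $\OO_j\subset\OO_C$ is the $j$-eigenspace of $D$.
\end{lem}

\begin{proof}
Trivialize $T$ by $D$. For $\xi=fD$ we have
$$[\xi,\nabla_DD]-\nabla_{[\xi,D]}D-\nabla_D[\xi,D]=\bigl(D(D+m)f\bigr)D.$$
So $\Lambda$ acts on $\OO_j$ by $j(j+m)$. The linearization of \eqref{tangoeq}
acts on $\OO_j$ by the scalar
$$c_j=\sum_{i=0}^{p-2}(j+m)^im^{p-2-i}.$$
Here $c_0=-m^{p-2}$ and $c_{-m}=m^{p-2}$ are nonzero. All other $c_j$ vanish,
because $jc_j=(j+m)^{p-1}-1$. Thus both $\cN$ and the image of $\Lambda$ are
equal to $\bigoplus_{j\ne0,-m}\OO_j$.
\end{proof}

\section{The cycle of Tango curves}\label{cyclesec}

Let $\TT_{g,n}(\ba)$ be the stack of stable curves of genus $g$ with a Tango
structure with labels $\ba$. These stacks are related by two operations.

\emph{Forgetting.} Near a marking we have $\nabla_D\partial_z=(u-1)\partial_z$.
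So the label is $0$ exactly when $\nabla$ comes from a connection on the
ordinary tangent bundle with no pole at the marking. Hence, over the locus of
smooth curves, $\TT_{g,n+1}(\ba,0)$ is the complement of the markings in the
universal curve over $\TT_{g,n}(\ba)$.

\emph{Gluing.} Let $C\to S$ be obtained from $\widetilde C\to S$ by identifying
two markings. The derivation $D$ at the node equals $z\partial_z$ on one branch
and $-w\partial_w$ on the other. So a connection on $C$ is the same as a
connection on $\widetilde C$ with opposite residues at these markings. The
condition $\tau=0$ can be checked on $C^\circ$. Therefore
\begin{equation}\label{glueeq}
\TT_{g,n}(\ba)\times_{\M_{g,n}}\M_{g-1,n+2}\simeq
\coprod_{b=0}^{p-2}\TT_{g-1,n+2}(\ba,b,p-2-b),
\end{equation}
and similarly for a separating node.

Fix a prime $\ell\ne p$ and an embedding $\Q_\ell\subset\C$. Since $\M_{g,n}$
is smooth and proper over $\mathbb Z$, base change identifies its $\ell$-adic
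cohomology over $k$ with its cohomology over $\C$ (see \cite[\S3]{BE} for
stacks). This identification respects products, integrals, the classes $\psi_i$
and $\kappa_j$, and pull-backs under gluing and forgetful maps.

\begin{thm}\label{cyclethm}
{\rm(i)} The stack $\TT_{g,n}(\ba)$ is finite over $\M_{g,n}$. If it is
nonempty, it is smooth of pure dimension $d$, and at every point the smoothing
parameters of the nodes form part of a system of local coordinates.

\noindent{\rm(ii)} The push-forward of $[\TT_{g,n}(\ba)]$ to $\M_{g,n}$ has
cohomology class $p^cW_{g,n}(\ba)$.
\end{thm}

Part (i) is essentially due to Wakabayashi \cite{Wa}. We include a proof, since
we need the statement about the boundary in this form. It shows in particular
that smooth curves are dense in $\TT_{g,n}(\ba)$, and that the stack is empty
unless $c$ is an integer. We start with two examples.

\begin{lem}\label{smalllem}
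Let $0\le a,b\le p-2$. If $a+b\le p-2$, then $\TT_{0,3}(a,b,p-2-a-b)$ has
exactly one point. If $a+b\ge p-1$, then $\TT_{0,4}(a,b,1,2p-3-a-b)$ has exactly
one point with a smooth curve.
\end{lem}

\begin{proof}
Put the first two markings at $0$ and $1$, and the last one at $\infty$. On
$\mathbb P^1$, condition \eqref{diveq} determines $\eta$ up to a $p$-th power.
In the first case $\eta=X^a(X-1)^bdX$, which is exact since $a+b<p-1$.

In the second case $\eta=X^a(X-1)^b(X-\lambda)dX$. The polynomial has degree
less than $2p-1$, so $\eta$ is exact if and only if the coefficient of $X^{p-1}$
vanishes. With $j=p-1-a$, this says $\binom b{j-1}+\lambda\binom bj=0$. Since
$1\le j\le b<p$, the unique solution is $\lambda=(a+1)/(a+b+2)$, which differs
from $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclethm}]
(i) Connections are the sections of a torsor under the line bundle $T^\vee$ on
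a flat projective curve, and $\tau=0$ is a closed condition. So
$\TT_{g,n}(\ba)$ is affine and of finite type over $\M_{g,n}$. To prove
finiteness we check the valuative criterion of properness. Take a stable curve
over a discrete valuation ring with uniformizer $\varpi$, and a Tango structure
on the generic fiber. Suppose that in some chart $u=\varpi^{-e}u_0$, with $e>0$
and $u_0$ regular and not divisible by $\varpi$. The left side of
\eqref{tangoeq} is $u^{p-1}$ plus terms of smaller degree in $u,Du,D^2u,\ldots$
Hence $u_0^{p-1}\equiv0\pmod\varpi$. This is impossible, since the special fiber
is reduced. Thus the Tango structure extends.

Next, let $A'\to A$ be a small extension of Artin local rings with kernel
$I\simeq k$. Let $(C_A,\nabla_A)$ be a deformation of $(C,\nabla)$, and let $C'$
be a lift of the pointed curve $C_A$ to $A'$, with arbitrarily prescribed lifts
of the smoothing parameters. Apply Lemma \ref{normallem} to the reduction of a
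chart of $C'$, and lift the resulting unit. This shows that $\nabla_A$ lifts
locally to a Tango structure on $C'$. The local lifts form a torsor under
$\cN\otimes I$, with some class $o(C')\in H^1(C,\cN)\otimes I$.

Regluing $C'$ by a class $\xi\in H^1(C,T)\otimes I$ preserves the smoothing
parameters and changes $o(C')$ by $\pm\Lambda(\xi)$. By Lemma \ref{deflem} and
the vanishing of $H^2(C,\cA)$, the map $H^1(C,T)\to H^1(C,\cN)$ is surjective.
So we can achieve $o(C')=0$. Thus the map from the deformation space of
$(C,\nabla)$ to the space of smoothing parameters is formally smooth.

It remains to compute the dimension at a smooth curve $C$. The tangent space is
$\mathbb H^1(C,T\to\cN)=H^1(C,\cA)$, and $H^0(C,\cA)\subset H^0(C,T)=0$. The
bundle $\cA$ has rank $2$. In a standard chart, with $0<m<p$, it has the basis
$D$, $z^{p-m}D$. The map $\xi\mapsto(\xi,\nabla\xi)$ induces a map
$\Fr^*\cA\to T\oplus\OO_C$, which sends this basis to $(D,m)$ and
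$(z^{p-m}D,0)$. Taking determinants, we get
$$p\deg\cA=2-2g-n-\sum(p-1-a_i).$$
By Riemann--Roch,
\begin{equation}\label{dimeq}
h^1(C,\cA)=2g-2+\frac{2g-2+\sum(p-a_i)}{p}=d.
\end{equation}

(ii) We use the following characterization of Witten's class
\cite[Introduction and Theorem 3]{PPZ}, which rests on Teleman's theorem
\cite{Te}. Let $\Omega$ be a cohomological field theory on the complex vector
space with basis $e_0,\ldots,e_{r-2}$, pairing $\delta_{a+b,r-2}$ and unit
$e_0$. Suppose that $\Omega_{g,n}(\ba)$ has pure complex degree $c$, that
$\Omega_{0,3}(\ba)=1$ whenever $c=0$, and that
$\int\Omega_{0,4}(1,1,r-2,r-2)=1/r$. Then $\Omega=W$.

Let $\Omega_{g,n}(\ba)$ be $p^{-c}$ times the class of $\TT_{g,n}(\ba)$. It is
symmetric in the markings, and it has degree $c$ by (i). Also by (i), the fiber
products \eqref{glueeq} are transversal. Since $c$ is additive under gluing,
the gluing axioms follow.

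The flat pull-back of the cycle $\TT_{g,n}(\ba)$ to $\M_{g,n+1}$ agrees with the
cycle $\TT_{g,n+1}(\ba,0)$ over the locus of smooth curves. Neither cycle has a
component in the boundary, so they are equal. Finally, by (i) the two stacks in
Lemma \ref{smalllem} are reduced points. This gives the rest of the unit axiom
and both initial conditions (take $a=p-2$ and $b=1$ for the second).
\end{proof}

\section{Irreducibility}\label{irrsec}

Since $\TT_{g,n}(\ba)$ is smooth, its irreducible and connected components
coincide. We assume in this section that $c$ is an integer, that is,
$\sum a_i\equiv2g-2\pmod p$.

\begin{thm}\label{irrthm}
Assume that either $p=3$ or
\begin{equation}\label{hyp}
\#\{i:a_i=1\}\ \ge\ \#\{i:a_i\ge2\}+2g+3.
\end{equation}
Then $\TT_{g,n}(\ba)$ is irreducible.
\end{thm}

The first lemma reduces the problem to curves of small genus.

\begin{lem}\label{degenlem}
Every component of $\TT_{g,n}(\ba)$ meets the image of
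$$\TT_{0,n+2g}(\ba,b_1,p-2-b_1,\ldots,b_g,p-2-b_g)$$
under the gluing map, for some $\bb=(b_1,\ldots,b_g)$.
\end{lem}

\begin{proof}
For $h\ge2$, a complete subvariety of the moduli space $M_h$ of smooth curves
has dimension at most $h-2$, in any characteristic \cite{L}. The space
$M_{1,1}$ is affine, and the fibers of $M_{h,l}\to M_{h,1}$ contain no complete
curves. So for all $h\ge1$, a complete subvariety of $M_{h,l}$ has dimension at
most $h-1$.

In the given component $Z$, choose a curve with the largest possible number of
nodes. Normalizing it, we get a point of a product
$\prod_v\TT_{g_v,n_v}(\ba_v)$. The component $\prod_vZ_v$ through this point is
mapped into $Z$ by gluing. By maximality, each $Z_v$ contains only smooth
curves, so its image in $M_{g_v,n_v}$ is a complete subvariety of dimension
$\dim Z_v$. If $g_v\ge1$, then \eqref{dimeq} gives
$\dim Z_v>2g_v-2\ge g_v-1$, a contradiction. Hence all $g_v$ are zero. Now
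normalize only the $g$ nodes outside a spanning tree of the dual graph.
\end{proof}

\begin{lem}\label{translem}
Let $n=l+N$, and suppose that the last $N$ labels are equal to $1$. If
$N>l+4g-4$, then the group $S_N$ permuting the last $N$ markings has at most
one orbit on the set of components of $\TT_{g,n}(\ba)$.
\end{lem}

\begin{proof}
The divisor $E$ in \eqref{diveq} has degree $\delta=(2g-2-\sum a_i)/p$. Choose
an irreducible variety $Y$ and a family of smooth curves $C\to Y$ of genus $g$,
with disjoint sections $q_1,\ldots,q_l$ and a relative divisor $E$ of degree
$\delta$, in which every $l$-pointed smooth curve occurs with every divisor
class of degree $\delta$. This is possible because the moduli space of curves
is irreducible, and $E$ can be taken as a difference of two sums of sufficiently
many variable points.

Let $\Fr:C\to C^{(p)}$ now be the relative Frobenius map. Denote by $\cB$ the
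image of the exterior derivative
$$\Fr_*\OO_C\Bigl(-\sum_{i\le l}(a_i+1)q_i-pE\Bigr)\longrightarrow
\Fr_*\omega_{C/Y}\Bigl(-\sum_{i\le l}a_iq_i-pE\Bigr).$$
The twist by $pE$ is pulled back from $C^{(p)}$, so we may ignore it locally.
Let $a=a_i$ near $q_i$ and $a=0$ elsewhere. In the bases $z^j$ and $z^{j-1}dz$,
where $a<j\le a+p$, the map is diagonal with entries $j$. Hence $\cB$ is a
subbundle of rank $p-1$, and its formation commutes with base change. For
$y\in Y$, the space $H^0(\cB_y)$ consists of the exact rational forms $\eta$
with $\dv\eta\ge\sum_{i\le l}a_iq_i+pE$.

The line bundle in the source has degree $N-l-(2g-2)>2g-2$ on the fibers.
Therefore $H^1(\cB_y)=0$ for all $y$, and the spaces $H^0(\cB_y)$ form a vector
bundle over $Y$. Let $U$ be the open subset of its total space where $\eta\ne0$
and the divisor $\dv\eta-\sum_{i\le l}a_iq_i-pE$ consists of $N$ distinct points
different from $q_1,\ldots,q_l$. The orderings of these points form an
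$S_N$-torsor $\widetilde U\to U$. Since $U$ is irreducible or empty, $S_N$ has
at most one orbit on the components of $\widetilde U$.

By \eqref{exacteq}, the connection for which $\eta$ is horizontal defines an
$S_N$-equivariant morphism $\widetilde U\to\TT_{g,n}(\ba)$. By \eqref{diveq},
its image contains all points with a smooth curve. So it meets every component.
\end{proof}

\begin{lem}\label{symlem}
In the same situation, suppose that $N\ge2$ and $N>l+4g$, and that some point
of $\TT_{g,n}(\ba)$ is fixed by a transposition in $S_N$. Then $\TT_{g,n}(\ba)$
is irreducible.
\end{lem}

\begin{proof}
Let $G\subset S_N$ be the stabilizer of the component through this point.
Lemma \ref{translem} applies to the last $N-2$ markings, so $S_{N-2}$ is
transitive on the components. Hence $S_N=S_{N-2}G$, which means that $G$ is
doubly transitive. A doubly transitive group containing one transposition
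contains all of them. So $G=S_N$, and there is only one component.
\end{proof}

To produce points we use the following operation on lists in genus zero. Choose
two labels $a$ and $b$. If $a+b\le p-2$, replace them by the single label
$a+b$. Otherwise, replace them and one further label $1$ by the single label
$a+b+1-p$. We call this \emph{merging}. It preserves the congruence
$\sum a_i\equiv-2\pmod p$. Given a Tango curve for the merged list, we obtain
one for the original list by attaching the curve of Lemma \ref{smalllem} at the
new marking.

\begin{lem}\label{existlem}
If at least half of the labels are equal to $1$, then $\TT_{0,n}(\ba)$ is
nonempty.
\end{lem}

\begin{proof}
We argue by induction on $n$. For $n=3$ the sum of the labels is at most $p$.
So it equals $p-2$, and Lemma \ref{smalllem} applies.

For $n\ge4$, choose $a$ and $b$ among the labels different from $1$, as far as
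possible. At least one other label equals $1$. If $n=4$ and $a+b\ge p-1$, then
the list is $(a,b,1,2p-3-a-b)$, and Lemma \ref{smalllem} applies again.
Otherwise the merged list has length at least $3$, and we claim that it
satisfies the hypothesis. If at least two labels were different from $1$, then
their number drops by at least one, while the number of labels $1$ drops by at
most one. If not, the merged list has at most one label different from $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrthm}]
By the description of the forgetful map, adding a marking with label $0$
preserves irreducibility. So we may drop such markings as long as stability is
preserved.

Let $p=3$ and $g=0$. After dropping labels $0$, either $n=3$, or all labels are
equal to $1$ and $n\equiv1\pmod3$. For $n\le4$ the stack is a point. For
$n\ge7$, merge three labels $1$ and apply Lemma \ref{existlem} to the new list.
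The attached curve is the unique point of $\TT_{0,4}(1,1,1,1)$, so the resulting
point is fixed by a transposition of two of the merged markings. By Lemma
\ref{symlem} the stack is irreducible.

Let $p=3$ and let $g$ be arbitrary. The two branches of any node have labels $0$
and $1$. Reordering the branches in Lemma \ref{degenlem}, we see that every
component of $\TT_{g,n}(\ba)$ meets the image of the same stack
$\TT_{0,n+2g}(\ba,0,1,\ldots,0,1)$. We have just shown that this stack is
irreducible. Hence $\TT_{g,n}(\ba)$ is nonempty and connected.

Now let $p\ge5$. For any list, let $N$ be the number of labels equal to $1$ and
$l$ the number of all other labels. After dropping labels $0$, we may assume
that $N\ge l+2g+3$.

Suppose that $g=0$. For $n=3$ the stack is a point. For $n\ge4$, merge two
labels $1$. Since $N-2\ge l+1$, Lemma \ref{existlem} applies to the new list.
This gives a point fixed by the transposition of the two merged markings, and
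Lemma \ref{symlem} gives irreducibility.

Suppose that $g=1$, so that $N\ge l+5$. The previous step gives a point of
$\TT_{0,n+2}(\ba,0,p-2)$ fixed by a transposition of two markings with label
$1$. Gluing the last two markings, we get such a point of $\TT_{1,n}(\ba)$.
Lemma \ref{symlem} applies again.

Finally, let $g\ge2$. Denote by $Z(\bb)$ the image of the genus zero stack in
Lemma \ref{degenlem}. Its list has at most $l+2g$ labels different from $1$.
By the case $g=0$, each $Z(\bb)$ is nonempty and connected. Suppose that $\bb$
and $\bb'$ differ in just one place. Gluing the corresponding pair of markings
first, we see that $Z(\bb)$ and $Z(\bb')$ lie in the image of one and the same
stack of genus $1$. Its list has at most $l+2g-2$ labels different from $1$,
so it is irreducible by the case $g=1$. Therefore all the $Z(\bb)$ lie in one
component. By Lemma \ref{degenlem} there is no other.
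\end{proof}

\section{Lorentzian property}\label{lorsec}

Assume that $c$ and $d$ are nonnegative integers. Following \cite{Ha} and
\cite{LWX}, for $s\ge0$ we set
$$F_s(x,y)=\sum_{|e|+|j|=d}\ \frac{x^ey^j}{e!\,j!}
\int_{\M_{g,n}}W_{g,n}(\ba)\,\psi_1^{e_1}\cdots\psi_n^{e_n}\,
\kappa_{j_1}\cdots\kappa_{j_s}.$$
Here $e\in\mathbb Z_{\ge0}^n$ and $j\in\mathbb Z_{\ge0}^s$. The class $\kappa_i$
is the push-forward of $\widetilde\psi^{\,i+1}$ from the universal curve, where
$\widetilde\psi=c_1(\omega(\sum q_i))$. Thus $F_0$ is the polynomial $F$ from
the introduction.

\begin{thm}\label{mainthm}
Assume that either $r=3$, or $r$ is an odd prime and \eqref{hyp} holds. Then
$F_s$ is Lorentzian for every $s\ge0$.
\end{thm}

\begin{proof}
We work in characteristic $p=r$ and use two facts. First, the classes $\psi_i$
and $\widetilde\psi$ are nef in every characteristic \cite[Theorem 0.4]{Ke}.
Second, if $H_1,\ldots,H_l$ are nef divisors on an irreducible projective
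variety $Z$ over an algebraically closed field, then
$\int_Z(\sum t_iH_i)^{\dim Z}$ is a Lorentzian polynomial in $t_1,\ldots,t_l$
\cite[Theorem 4.6]{BH}.

As in \cite{Ha}, we use one copy of the universal curve for each $\kappa$-class.
Let $\mathcal Y$ be the $s$-th fiber power of the universal curve over
$\TT_{g,n}(\ba)$, and let $\widetilde\psi_1,\ldots,\widetilde\psi_s$ be the
pull-backs of $\widetilde\psi$ from the factors. By Theorem \ref{irrthm},
$\mathcal Y$ is flat over an integral stack, and its generic fiber is smooth and
geometrically connected. So $\mathcal Y$ is integral, of dimension $d+s$. By
Chow's lemma for Deligne--Mumford stacks, there is a generically finite
surjection $Z\to\mathcal Y$ from an irreducible projective variety. Let $\nu>0$
be its degree. The polynomial
$$V(x,y)=\frac1{(d+s)!}\int_Z
\Bigl(\sum_ix_i\psi_i+\sum_uy_u\widetilde\psi_u\Bigr)^{d+s}$$
is Lorentzian. The projection formula and Theorem \ref{cyclethm}(ii) give
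$$\partial_{y_1}\cdots\partial_{y_s}V=\nu\,p^c\,F_s.$$
Partial derivatives of Lorentzian polynomials are Lorentzian \cite[\S2]{BH},
and the theorem follows.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{mainthm}, let $n\ge2$, fix
$e_3,\ldots,e_n$, and set $M=d-e_3-\ldots-e_n$. The numbers
$$A_i=\int_{\M_{g,n}}W_{g,n}(\ba)\,
\psi_1^i\psi_2^{M-i}\psi_3^{e_3}\cdots\psi_n^{e_n},\qquad0\le i\le M,$$
are nonnegative, have no internal zeros, and satisfy $A_i^2\ge A_{i-1}A_{i+1}$.
If $a_1=a_2$, then $A_i\le A_{i+1}$ for $2i<M$. In particular, the balancing
conjecture holds for two markings with equal labels.
\end{cor}

\begin{proof}
We argue as in \cite[\S2]{LWX}. The support of $F$ is M-convex, so there are no
internal zeros. The matrix
$\left(\begin{smallmatrix}A_{i+1}&A_i\\A_i&A_{i-1}\end{smallmatrix}\right)$ is a
principal submatrix of the Hessian of a quadratic derivative of $F$. It has
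nonnegative entries and at most one positive eigenvalue, so its determinant is
at most zero. If $a_1=a_2$, then $A_i=A_{M-i}$. A symmetric log-concave sequence
without internal zeros is nondecreasing up to its middle.
\end{proof}

\begin{rem}
Some restriction on $r$ is necessary in Theorem \ref{mainthm}. By
\cite[Proposition 7.1]{LWX}, for $r=6$ there is a list in genus zero for which
$F_s$ is not Lorentzian when $s$ is large. The proof above then shows that no
positive multiple of the corresponding Witten class is represented by an
irreducible subvariety, in any characteristic.
\end{rem}

\end{document}
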